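\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nef}{\textup{Nef}}
\newcommand{\Pef}{\textup{Psef}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Cl}{\textup{Cl}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\NS}{\textup{N}^1}
\newcommand{\bNE}{\overline{\textup{NE}}}
\newcommand{\reg}{\textup{reg}}
\newcommand{\fg}[1]{\hat{\pi}_1({#1}_{\reg})}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
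\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fano varieties with $\Nef(X)=\Pef(X)$]{On Fano varieties of arbitrary Picard number whose effective divisors are nef}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the locally factorial canonical Fano varieties $X$ whose effective divisors are nef, for every value of the Picard number. They are fiber products of double covers over a base of dimension at most $3(\dim X-\rho(X))$, and this bound is optimal. We also treat Gorenstein canonical singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a normal complex projective variety $X$, write $\NS(X)$ for the space of real Cartier divisors up to numerical equivalence, and $\rho(X)$ for its dimension. This space contains the nef cone and the pseudo-effective cone,
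$$\Nef(X)\subset\Pef(X).$$
The two cones agree for varieties of Picard number $1$, for homogeneous spaces, and for Fano manifolds with nef tangent bundle. Suppose that $X$ is \emph{$\Q$-Fano}, that is, $-K_X$ is $\Q$-Cartier and ample, and that its singularities are $\Q$-factorial and log canonical. Then the cones agree exactly when all elementary contractions are of fiber type, and this forces $\rho(X)\le\dim X$ (see \cite[Theorem 2.2]{Wis91} for manifolds and \cite[Lemmata 4.4 and 4.9]{Dru16} in general).

The structure of these varieties is known for the two largest values of $\rho(X)$, provided that the singularities are locally factorial and canonical. Druel proved in \cite[Theorem 1.1]{Dru16} that if $\rho(X)=\dim X$, then $X$ is a product of double covers of $\p^1\times\cdots\times\p^1$ with branch divisors of type $(2,\ldots,2)$. Ou classified in \cite{Ou18} those with $\rho(X)=\dim X-1$ that are smooth in codimension $2$.

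Our main result makes no assumption on the Picard number.

\begin{thm}\label{thm:main}
Let $X$ be a $\Q$-Fano variety whose singularities are locally factorial and canonical. Then $\Nef(X)=\Pef(X)$ if and only if
$$X\cong X_1\times_Y\cdots\times_Y X_m\qquad(m\ge0),$$
where $Y$ and the $X_j$ are as follows.
\begin{enumerate}
\item $Y$ is a $\Q$-Fano variety, possibly a point, with locally factorial canonical singularities. It satisfies $\Nef(Y)=\Pef(Y)$ and has no morphism onto $\p^1$.
\item $X_j$ is a double cover of $Y\times(\p^1)^{n_j}$, $n_j\ge1$, whose branch divisor is reduced of type $(2L_j;2,\ldots,2)$. The $L_j$ are nef Cartier divisors on $Y$ such that $-K_Y-\sum L_j$ is ample, and $n_j\neq2$ if $L_j\equiv0$.
\end{enumerate}
In this situation,
$$\dim Y-\rho(Y)=\dim X-\rho(X)\qquad\text{and}\qquad\dim Y\le3\big(\dim X-\rho(X)\big).$$
\end{thm}

Thus, for each $k$, the classification of these varieties with $\rho(X)=\dim X-k$ reduces to dimension at most $3k$. For $k=0$ the base $Y$ is a point and we recover Druel's theorem. For $k=1$ it is a surface or a threefold, and we obtain fiber products of the kind constructed in \cite[Section 4]{Ou18}, without assuming smoothness in codimension $2$. We do not list the possible bases, since every Fano manifold of Picard number $1$ other than $\p^1$ is one. We do determine when the bound on $\dim Y$ is attained.

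\begin{thm}\label{thm:equality}
Let $Y$ be as in Theorem \ref{thm:main}(1). Then $\rho(Y)\le\frac23\dim Y$. Equality holds if and only if $Y$ is a fiber product over $W=W_1\times\cdots\times W_k$ of $m\ge0$ double covers of $W$, where each $W_\alpha$ is a locally factorial canonical $\Q$-Fano threefold of Picard number $2$ with two contractions onto surfaces.

If equality holds and $Y$ is smooth in codimension $2$, then each $W_\alpha$ is a divisor of type $(1,1)$, $(1,2)$ or $(2,2)$ in $\p^2\times\p^2$, or a double cover of $\p_{\p^2}(T_{\p^2})$ with anticanonical branch divisor.
\end{thm}

Druel observed in \cite{Dru16} that some quotients of $\p^1\times\cdots\times\p^1$ with Gorenstein canonical singularities violate the conclusion of his theorem. The next result describes this larger class. When $\rho(X)=\dim X$, finite quotients and Del Pezzo surfaces of low degree account for all the exceptions.

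\begin{thm}\label{thm:gorenstein}
Let $X$ be a Gorenstein canonical $\Q$-Fano variety with $\Nef(X)=\Pef(X)$, and let $\tilde X$ be its maximal quasi-\'etale cover.
\begin{enumerate}
\item If $\rho(X)=\dim X$, then $\tilde X$ is a product in which each factor is a Del Pezzo surface of degree $1$ or $2$, or a double cover of some $(\p^1)^n$, $n\ge1$, with reduced branch divisor of type $(2,\ldots,2)$.
\item If $X$ is $\Q$-factorial, then $\tilde X\cong S_1\times\cdots\times S_q\times X'$, where the $S_l$ are Del Pezzo surfaces of degree $1$ or $2$, and $X'$ is a Galois cover of $Y'\times(\p^1)^s$ for a normal projective variety $Y'$ with $\dim Y'\le3(\dim X-\rho(X))$. The Galois group is an elementary abelian $2$-group, and the branch divisor has degree $0$ or $2$ on each factor $\p^1$.
\end{enumerate}
\end{thm}

\begin{rem}
Del Pezzo factors of both degrees occur (Example \ref{exmp:del_pezzo}). Statement (1) fails for non-Gorenstein terminal singularities (Example \ref{exmp:terminal}), and statement (2) fails without $\Q$-factoriality (Example \ref{exmp:toric}).
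\end{rem}

The proof of Theorem \ref{thm:main} has two parts. We first study how the fiber dimension varies over the faces of the Mori cone. This part does not involve the canonical class.

\begin{thm}\label{thm:decomposition}
Let $X$ be a normal $\Q$-factorial projective variety such that $\Pef(X)$ is spanned by finitely many semiample classes. Then $\Nef(X)$ is simplicial, and there are contractions $X\to Y_\alpha$ such that $X\to Y_1\times\cdots\times Y_c$ is finite and surjective,
$$\rho(X)=\sum\rho(Y_\alpha),\qquad\text{and}\qquad\dim Y_\alpha\ge2\rho(Y_\alpha)-1\ \text{ for each }\alpha.$$
Every contraction of $X$ onto a curve is one of the $X\to Y_\alpha$. If there are $r$ of them, then $3\rho(X)\le2\dim X+r$.
\end{thm}

For Fano manifolds, the simpliciality of $\Nef(X)$ is a theorem of Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang and Watanabe \cite{EFG25}, which answered a question of Starr.

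Theorem \ref{thm:decomposition} provides a finite morphism $X\to Y\times(\p^1)^r$. In the second part we bound its degree in the direction of each factor $\p^1$. The main tool is the following result, in which $\nu$ is the numerical dimension.

\begin{thm}\label{thm:conic}
Let $X$ be a Gorenstein canonical $\Q$-Fano variety without non-trivial quasi-\'etale covers. Let $\pi\colon X\to Z$ and $f\colon X\to\p^1$ be contractions such that $(\pi,f)\colon X\to Z\times\p^1$ is finite and surjective of degree $a$, and let $H$ be a fiber of $f$. Suppose that
$$K_{X/Z}+\tfrac2aH\sim_\Q\pi^*\delta$$
for a nef $\Q$-Cartier divisor $\delta$ with $\nu(\delta)\neq1$. Then $a\le2$.
\end{thm}

To prove it, we restrict to a surface in $Z$, embed the resulting conic bundle in a $\p^2$-bundle, and extend $f$ to a rational map on the latter. This step adapts Sommese's method \cite{Som76} for extending morphisms from ample divisors. The base locus of the extension is a section, and $f$ factors through the projection from it. Theorem \ref{thm:gorenstein}(1) has a separate proof, which rests on the Riemann--Roch formula for threefolds. The idea of passing to general fibers of dimension $2$ and $3$ comes from \cite{Dru16}.

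\section{Notation and conventions}

All varieties are complex, reduced and irreducible. We follow \cite{KM98} for singularities and use Grothendieck's convention for projective bundles. A \emph{Del Pezzo surface} is a $\Q$-Fano surface $S$ with canonical singularities. Its degree $K_S^2$ is an integer between $1$ and $9$. A divisor on $Y\times(\p^1)^n$ has \emph{type} $(L;d_1,\ldots,d_n)$ if it belongs to $|\sO_Y(L)\boxtimes\sO(d_1,\ldots,d_n)|$.

A \emph{contraction} is a surjective morphism $\phi\colon X\to Z$ with connected fibers between normal projective varieties. It is \emph{elementary} if the classes of the contracted curves span a line. If $\phi$ is equidimensional, we pull back Weil divisors by restricting them to the smooth locus $Z_\reg$, and we set $K_{X/Z}=K_X-\phi^*K_Z$.

\begin{say}\label{say:fano}
Let $X$ be a klt $\Q$-Fano variety and $\phi\colon X\to Z$ a contraction. We use freely the following consequences of the cone, base point free and vanishing theorems. The cone $\Nef(X)$ is rational polyhedral, nef Cartier divisors are semiample, and numerically trivial Cartier divisors are linearly trivial. A Cartier divisor that is numerically trivial on the fibers of $\phi$ is linearly equivalent to the pull-back of a Cartier divisor.

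There is an effective $\Q$-divisor $B_Z$ such that $(Z,B_Z)$ is klt and $-(K_Z+B_Z)$ is ample (see \cite[Lemma 4.5]{Dru16}). In particular $Z$ is Cohen--Macaulay, and $Z\cong\p^1$ if it is a curve. General fibers of $\phi$ are klt and $\Q$-Fano. They are Gorenstein and canonical if $X$ is.
\end{say}

\begin{say}\label{say:quasi_etale}
A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension $1$. By purity, $X$ has no non-trivial quasi-\'etale cover if and only if $\fg{X}=\{1\}$. If $X$ is klt and $\Q$-Fano, then $\fg{X}$ is finite by \cite[Theorem 2]{Xu14}. Hence there is a Galois quasi-\'etale cover $\gamma\colon\tilde X\to X$ with $\fg{\tilde X}=\{1\}$, the \emph{maximal quasi-\'etale cover}. It is klt and $\Q$-Fano, and it is Gorenstein and canonical if $X$ is.

Let $\phi\colon X\to Z$ be an equidimensional contraction.
\begin{enumerate}
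\item If $\fg{X}=\{1\}$, then $\fg{Z}=\{1\}$. Indeed, a quasi-\'etale cover of $Z$ induces one of $X$ of the same degree.
\item Suppose that $\phi$ is smooth in codimension $1$, or equivalently that $\phi^*D$ is reduced for each prime divisor $D$. If $\tilde X\to\tilde Z\to Z$ is the Stein factorization of $\phi\circ\gamma$, then $\tilde Z\to Z$ is quasi-\'etale, because each $\gamma^*\phi^*D$ is reduced.
\end{enumerate}
\end{say}

\section{Finite covers}

This section contains criteria for a finite cover to be trivial, or to be a fiber product of double covers.

\begin{lemma}\label{lemma:goursat}
Let $X\to Z_1$ and $X\to Z_2$ be contractions such that $g\colon X\to Z_1\times Z_2$ is finite and surjective. Suppose that $\fg{X}=\{1\}$, and that no component of the ramification divisor of $g$ dominates both $Z_1$ and $Z_2$. Then $g$ is an isomorphism.
\end{lemma}

\begin{proof}
By purity, $g$ is \'etale over $U_1\times U_2$ for some smooth dense open sets $U_i\subset Z_i$. This cover corresponds to a subgroup $\Lambda\subset\pi_1(U_1)\times\pi_1(U_2)$ of finite index. Since $X\to Z_i$ has connected fibers, $\Lambda$ surjects onto both factors. By Goursat's lemma, $\Lambda_i=\Lambda\cap\pi_1(U_i)$ is normal in $\pi_1(U_i)$, and $G=\Lambda/(\Lambda_1\times\Lambda_2)$ maps isomorphically onto $\pi_1(U_i)/\Lambda_i$.

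Let $Z_i'\to Z_i$ be the normal finite cover defined by $\Lambda_i$. Then $X\cong(Z_1'\times Z_2')/G$. The group $G$ acts faithfully on both factors, so it acts freely in codimension $1$ on the product. Therefore $G=\{1\}$.
\end{proof}

\begin{lemma}\label{lemma:ruled}
Let $Z$ be a normal projective variety with $\fg{Z}=\{1\}$, and let $P\to Z_\reg$ be a smooth projective morphism with fibers $\p^1$. Let $f\colon P\to\p^1$ be a morphism with connected general fiber such that $g\colon P\to Z_\reg\times\p^1$ is finite. Then $\deg(g)=1$.
\end{lemma}

\begin{proof}
We may assume that $\dim Z\ge1$. Let $H$ be a general fiber of $f$, and let $R\sim K_{P/Z_\reg}+2H$ be the ramification divisor of $g$. Take a general complete intersection curve $C\subset Z_\reg$. On the ruled surface $P_C$, the classes $K_{P_C/C}$ and $H$ have square zero and non-zero degree on the ruling, so they are proportional. Hence $R\cdot H\cdot P_C=0$. The branch divisor of $H\to Z_\reg$ therefore misses $C$, and so it is empty. Thus $H$ is a connected \'etale cover of $Z_\reg$ of degree $\deg(g)$.
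\end{proof}

\begin{lemma}\label{lemma:involutions}
Let $g\colon X\to W$ be a finite surjective morphism of normal projective varieties, and let $w_i\colon W\to T_i$ be finitely many contractions with general fibers $\ell_i\cong\p^1$. Suppose that the connected components of $g^{-1}(\ell_i)$ are rational curves of degree at most $2$ over $\ell_i$.
\begin{enumerate}
\item There is an elementary abelian $2$-group $\Gamma\subset\Aut(X/W)$ such that the branch divisor of $X/\Gamma\to W$ misses every $\ell_i$.
\item Suppose in addition that $X/\Gamma=W$, that $X$ and $W$ are locally factorial, that $W$ is Cohen--Macaulay, that the $w_i$ are elementary, and that each component of the branch divisor of $g$ meets some $\ell_i$. Then $X$ is the fiber product over $W$ of double covers with non-zero reduced branch divisors $B_j\in|2N_j|$, where $N_j$ is Cartier and $\sum_jN_j\cdot\ell_i\le1$ for each $i$.
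\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to Z_i$ be the Stein factorization of $w_i\circ g$. The morphism $X\to Z_i\times W$ is finite of degree at most $2$ onto its image. Let $\iota_i$ be its covering involution if the degree is $2$, and the identity otherwise. The group $\langle\iota_i\rangle$ is the kernel of $\Aut(X/W)\to\Aut(Z_i)$. Being normal of order at most $2$, it is central. Hence the $\iota_i$ generate an elementary abelian $2$-group $\Gamma$. The preimage of $\ell_i$ in $X/\Gamma$ is a disjoint union of copies of $\ell_i$. This proves (1).

We turn to (2). The stabilizer in $\Gamma$ of any component of $g^{-1}(\ell_i)$ is $\langle\iota_i\rangle$. So this is the inertia group of each component of the branch divisor that meets $\ell_i$. Let $\tau_1,\ldots,\tau_m$ be the distinct non-trivial elements among the $\iota_i$. Let $B_j$ be the sum of the components with inertia group $\langle\tau_j\rangle$, and set $E_j=g^{-1}(B_j)_{\textup{red}}$. The Hurwitz formula gives $B_j\cdot\ell_i=2$ if $\iota_i=\tau_j$, and $B_j\cdot\ell_i=0$ otherwise.

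The $B_j$ have a common point. To see this, let $w\in B_1\cap\cdots\cap B_{j-1}$, and choose $i$ with $\iota_i=\tau_j$. An irreducible curve through $w$ contracted by $w_i$ is numerically proportional to $\ell_i$. It therefore lies in $B_1\cap\cdots\cap B_{j-1}$ and meets $B_j$.

A point $x\in X$ over $\bigcap B_j$ is fixed by $\Gamma$. The invariant Cartier divisor $E_j$ has a local equation $t_j$ at $x$ on which $\Gamma$ acts by a character $\chi_j$. As $\tau_j$ is an involution fixing $E_j$ pointwise, $\chi_j(\tau_j)=-1$. For $l\neq j$, the involution $\tau_l$ fixes $E_l$ pointwise and $t_j$ does not vanish identically on $E_l$, so $\chi_j(\tau_l)=1$.

Hence the $\tau_j$ form a basis of $\Gamma$, and $X_j=X/\ker\chi_j$ is a double cover of $W$ with branch divisor $B_j$. Since $W$ is locally factorial, $X_j=\textup{Spec}\big(\sO_W\oplus\sO_W(-N_j)\big)$ with $N_j$ Cartier and $B_j\in|2N_j|$. The fiber product of the $X_j$ is finite and flat over $W$, hence Cohen--Macaulay. It is regular in codimension $1$, because no two of the $B_j$ share a component. So it is normal, and the finite birational morphism from $X$ to it is an isomorphism.
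\end{proof}

\begin{lemma}\label{lemma:picard}
Let $g\colon X\to W$ be a Galois cover of normal projective varieties whose group is an elementary abelian $2$-group. Suppose that the branch divisor of each intermediate double cover of $W$ is $\Q$-Cartier and semiample, and defines a contraction all of whose fibers have codimension at least $3$. Then $\NS(X)=g^*\NS(W)$. In particular, $\Nef(W)=\Pef(W)$ implies $\Nef(X)=\Pef(X)$.
\end{lemma}

\begin{proof}
The eigenspace of a character $\chi$ in $\NS(X)$ is pulled back from $X/\ker\chi$. We may thus assume that $\deg(g)=2$, and we must show that an anti-invariant class $M$ is zero. Such a class has degree zero on every curve in the ramification divisor $E$.

Let $T\subset W$ be a general complete intersection threefold of large degree. It meets each fiber of the contraction in the statement in a finite set, so $E$ is ample on $T'=g^{-1}(T)$. By the Hodge Index Theorem, a class $M$ on a projective variety of dimension $n\ge2$ vanishes once $M\cdot A^{n-1}=M^2\cdot A^{n-2}=0$ for some ample $A$. We apply this first on $T'$ with $A=E_{|T'}$, and then on $X$. It gives $M_{|T'}=0$ and then $M=0$.

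The last assertion holds because a class on $W$ is nef, or pseudo-effective, if and only if its pull-back is.
\end{proof}

\section{The Mori cone}

We now prove Theorem \ref{thm:decomposition} and derive its consequences for $\Q$-Fano varieties.

\begin{say}\label{say:saturation}
Let $X$ be as in Theorem \ref{thm:decomposition}, and set $n=\dim X$. Then $\Nef(X)=\Pef(X)$. Given a face $\sigma$ of the dual cone $\bNE(X)$, the sum of the semiample generators vanishing on $\sigma$ defines a contraction $\phi_\sigma\colon X\to X_\sigma$. A curve is contracted if and only if its class is in $\sigma$. Each of these generators descends to $X_\sigma$, so the kernel of $\phi_{\sigma*}$ on numerical classes of $1$-cycles is the span of $\sigma$. Let $d(\sigma)=n-\dim X_\sigma$. A class on the boundary of $\Pef(X)$ is not big, so $d(\sigma)\ge1$ if $\sigma\neq\{0\}$.

Choose dense open sets $U_\sigma\subset X_\sigma$ over which $\phi_\sigma$ is flat with irreducible fibers, and set $U=\bigcap_\sigma\phi_\sigma^{-1}(U_\sigma)$. For a closed subvariety $V\subset X$ meeting $U$, set
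$$s_\sigma(V)=\overline{\phi_\sigma^{-1}\big(\phi_\sigma(V)\cap U_\sigma\big)}.$$
This is an irreducible variety containing $V$, of dimension $\dim\phi_\sigma(V)+d(\sigma)$. For $x\in U$, the variety $s_\sigma(x)$ is the fiber of $\phi_\sigma$ through $x$.
\end{say}

The next lemma uses a version of Campana's quotient by chains (see \cite[Section IV.4]{Kol96}).

\begin{lemma}\label{lemma:chains}
Let $R_1,\ldots,R_p$ be extremal rays of $\bNE(X)$, and let $\sigma$ be the smallest face containing them. Then $(s_{R_1}\cdots s_{R_p})^n(x)=s_\sigma(x)$ for general $x\in X$, and $\sigma$ lies in the linear span of the $R_i$.
\end{lemma}

\begin{proof}
Set $V(x)=(s_{R_1}\cdots s_{R_p})^n(x)\subset s_\sigma(x)$. For dimension reasons, $V(x)$ is the smallest subvariety through $x$ that is stable under all the $s_{R_i}$. The construction can be made over the generic point of $X$, so $x\mapsto V(x)$ is a morphism $q$ from a dense open set $U'\subset U$ to a Chow variety of $X$. If $x\in U'$ and $y\in V(x)\cap U'$, then $V(y)\subset V(x)$, and equality holds since the dimensions agree. In particular, $q$ is constant on general fibers of each $\phi_{R_i}$.

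Let $h$ be a rational function pulled back by $q$, and let $D$ be its divisor of poles. Then $D$ is $\Q$-Cartier and misses a general fiber of $\phi_{R_i}$, so $D\cdot R_i=0$. Since $D$ is nef, it vanishes on $\sigma$. Hence $D$ misses a general fiber of $\phi_\sigma$, and $h$ is constant on that fiber. It follows that $q$ is constant on $s_\sigma(x)\cap U'$ for general $x$. Thus $s_\sigma(x)=V(x)$.

Now let $V$ be a subvariety meeting $U$, and $C$ a curve in $s_{R_i}(V)$. Either $\phi_{R_i}(C)$ is a point, or it is the image of a curve $C'\subset V$. Accordingly, $[C]$ lies in $R_i$ or in $\R[C']+\R R_i$. By induction, the class of any curve in $V(x)=s_\sigma(x)$ is in the span of the $R_i$. Finally, $s_\sigma(x)$ contains a curve from each extremal ray $R\subset\sigma$, because $d(R)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Let $(R_i)_{i\in I}$ be the extremal rays of $\bNE(X)$, with generators $r_i$. If they were linearly dependent, there would be a relation with minimal support
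$$\sum_{i\in J}\lambda_ir_i=\sum_{j\in J'}\mu_jr_j,$$
with $J\cap J'=\emptyset$ and positive coefficients. Extremality gives $\#J'\ge2$. The smallest face containing the $R_i$, $i\in J$, contains each $r_j$ with $j\in J'$. By Lemma \ref{lemma:chains}, $r_j$ lies in the span of $(r_i)_{i\in J}$, contrary to minimality. So $\bNE(X)$ and $\Nef(X)$ are simplicial. We index the faces by the subsets of $I$.

For $x$ general, $s_J(x)$ and $s_{J'}(x)$ lie in $s_{J\cup J'}(x)$, which is smooth at $x$. Any component of their intersection through $x$ is contracted by $\phi_{J\cap J'}$. Therefore
\begin{equation}\label{eq:supermodular}
d(J\cup J')+d(J\cap J')\ge d(J)+d(J').
\end{equation}
Consider the graph on $I$ in which $i\neq j$ are joined when $d(\{i,j\})>d(i)+d(j)$. Let $I_1,\ldots,I_c$ be its connected components. If $j\notin J$ is joined to some $i\in J$, then \eqref{eq:supermodular} gives
$$d(J\cup\{j\})\ge d(J)+d(\{i,j\})-d(i)\ge d(J)+2.$$
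Hence $d(I_\alpha)\ge2\,\#I_\alpha-1$.

Suppose that $i\neq j$ are not joined, and let $x\in U$. Since $\phi_i$ is finite on $s_j(x)$, the subvariety $s_is_j(x)$ of $s_{\{i,j\}}(x)$ has dimension $d(i)+d(j)$, so the two are equal. Letting $x$ vary in $V\cap U$, we get $s_is_j(V)=s_{\{i,j\}}(V)$ for every $V$ meeting $U$. By symmetry, $s_i$ and $s_j$ commute.

Let $J$ and $J'$ be disjoint unions of components. We can reorder the operations in Lemma \ref{lemma:chains} to obtain $s_{J\cup J'}(x)\subset s_Js_{J'}(x)$ for general $x$. With \eqref{eq:supermodular}, this yields
\begin{equation}\label{eq:additive}
d(J\cup J')=d(J)+d(J').
\end{equation}
Set $Y_\alpha=X_{I\setminus I_\alpha}$. Then $\rho(Y_\alpha)=\#I_\alpha$, and \eqref{eq:additive} shows that $\dim Y_\alpha=d(I_\alpha)$ and $\sum\dim Y_\alpha=n$. The morphism $X\to\prod Y_\alpha$ contracts no curve, so it is finite and surjective.

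A contraction onto a curve is of the form $\phi_{I\setminus\{i\}}$, with $d(I\setminus\{i\})=n-1$. Then \eqref{eq:supermodular} gives $d(\{i,j\})\le1+d(j)$ for all $j\neq i$, so $\{i\}$ is a component of the graph. If $Y_\alpha$ is not a curve, then
\begin{equation}\label{eq:two_thirds}
\dim Y_\alpha\ge\max\{2,\,2\rho(Y_\alpha)-1\}\ge\tfrac32\rho(Y_\alpha).
\end{equation}
Summing over $\alpha$ gives $3\rho(X)\le2n+r$.
\end{proof}

\begin{exmp}
The product $\p_{\p^2}(T_{\p^2})^k\times(\p^1)^r$ satisfies $3\rho(X)=2\dim X+r$, and it attains the bound of Theorem \ref{thm:main}. A smooth divisor of type $(1,\ldots,1)$ in $(\p^2)^m$, $m\ge2$, has $c=1$ and $\dim X=2\rho(X)-1$.
\end{exmp}

\begin{cor}\label{cor:base}
Let $X$ be a $\Q$-factorial klt $\Q$-Fano variety with $\Nef(X)=\Pef(X)$. Let $f_1,\ldots,f_r$ be its contractions onto $\p^1$, with fibers $H_1,\ldots,H_r$. Then there is a contraction $p\colon X\to Y$ such that $(p,f_1,\ldots,f_r)\colon X\to Y\times(\p^1)^r$ is finite and surjective, and
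$$\Nef(X)=p^*\Nef(Y)+\textstyle\sum\R_{\ge0}H_i.$$
The variety $Y$ has no morphism onto $\p^1$, and $\dim Y\le3(\dim X-\rho(X))$.
\end{cor}

\begin{proof}
Let $I_0$ be the union of the components $I_\alpha$ with $\dim Y_\alpha=1$, and take $p=\phi_{I_0}$. Then $\rho(Y)=\rho(X)-r$, and $\dim Y=\dim X-r$ by \eqref{eq:additive}. None of the $f_i$ factors through $p$. All the assertions now follow from Theorem \ref{thm:decomposition}.
\end{proof}

The following lemma is essentially known (see \cite[Corollary 4.8 and Proposition 6.1]{Dru16} and \cite[Lemma 5.1]{Ou18}).

\begin{lemma}\label{lemma:targets}
Let $X$ be a locally factorial canonical $\Q$-Fano variety with $\Nef(X)=\Pef(X)$, and let $\phi\colon X\to Z$ be a contraction. Then $Z$ has the same properties. The prime divisors on $X$ that do not dominate $Z$ are exactly the divisors $\phi^*D$ with $D$ prime. If $\dim Z=\rho(Z)=2$, then $Z\cong\p^1\times\p^1$.
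\end{lemma}

\begin{proof}
Let $E$ be a prime divisor that does not dominate $Z$. It misses a general fiber of $\phi$, and that fiber contains a curve from each extremal ray contracted by $\phi$. By \ref{say:fano}, $E=\phi^*D$ for an effective Cartier divisor $D$, which must be prime. Every prime divisor on $Z$ is the image of some such $E$, so $Z$ is locally factorial.

An effective divisor on $Z$ has nef pull-back, so it is nef. In particular the divisor $B_Z$ of \ref{say:fano} is nef. Hence $-K_Z$ is ample, and $Z$ is klt with $K_Z$ Cartier, so it is canonical. If $\dim Z=\rho(Z)=2$, then $Z$ has two contractions onto $\p^1$. Their fibers are integral curves of arithmetic genus $0$, so $Z$ is a smooth surface with two rulings.
\end{proof}

\section{Conic bundles with a fibration onto $\p^1$}

This section is devoted to Theorem \ref{thm:conic}. We first recall a standard fact.

\begin{lemma}\label{lemma:conic_bundle}
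Let $\pi\colon T\to U$ be a surjective projective morphism with connected fibers of dimension $1$. Suppose that $U$ is smooth, $T$ is Gorenstein and canonical, and $-K_T$ is $\pi$-ample. Then $\sE=\pi_*\sO_T(-K_{T/U})$ is locally free of rank $3$, and $T$ embeds in $\p_U(\sE)$ as a member of $|\sO(2)\otimes\det\sE^{-1}|$. For each $m\ge0$ there is an exact sequence
$$0\to\Sym^{m-2}\sE\otimes\det\sE\to\Sym^m\sE\to\pi_*\sO_T(-mK_{T/U})\to0,$$
where negative symmetric powers are zero.
\end{lemma}

\begin{proof}
The morphism $\pi$ is flat since $T$ is Cohen--Macaulay. As $R^1\pi_*\sO_T=0$, each fiber $C$ has $H^1(C,\sO_C)=0$. By \cite[Theorem 12.1]{Lip69}, an ample line bundle on such a curve is very ample and has no $H^1$. Since $\chi(C,\sO_C(-mK_T))=2m+1$, the sheaf $\sE$ is locally free of rank $3$ and embeds the fibers as plane conics. The class of $T$ is given by adjunction. To obtain the exact sequence, twist the ideal sequence of $T$ by $\sO(m)$ and push it forward.
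\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
We have $\fg{Z}=\{1\}$ by \ref{say:quasi_etale}(1). If $\nu(\delta)=0$, then the ramification divisor of $(\pi,f)$ is numerically equivalent to $(2-\frac2a)H$, so it misses a general fiber of $f$. That fiber is then quasi-\'etale over $Z$, and $a=1$. Assume from now on that $\nu(\delta)\ge2$.

\medskip

\noindent\textit{Step 1. Restriction to a surface.}
Let $S\subset Z$ be a general complete intersection surface of very ample divisors, and set $T=\pi^{-1}(S)$. We keep the names $\pi$, $f$, $H$ and $\delta$ for the restrictions. The threefold $T$ is Gorenstein and canonical, $-K_T$ is $\pi$-ample, $\delta$ is nef and big, and
\begin{equation}\label{eq:relative}
\tfrac2aH\sim_\Q-K_{T/S}+\pi^*\delta.
\end{equation}
By Bertini's theorem, $f\colon T\to\p^1$ has connected fibers. By \ref{say:fano}, $S$ has quotient singularities, so it is $\Q$-factorial. The Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, Section 1.2]{GM88} gives $\pi_1(S_\reg)\cong\pi_1(Z_\reg)$. Hence $\fg{S}=\{1\}$.

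By Lemma \ref{lemma:conic_bundle}, $T^\circ=\pi^{-1}(S_\reg)$ is a divisor of class $2\xi-N$ in $P=\p_{S_\reg}(\sE)$. Here $\xi$ is the tautological class, and $N$ is a Weil divisor on $S$ representing $\det\sE$. For a general very ample curve $C\subset S_\reg$, we compute $K_{T/S}^2\cdot\pi^{-1}(C)$ in two ways. In $P$ it equals $\xi^2\cdot(2\xi-N)\cdot P_C=N\cdot C$. By \eqref{eq:relative} it equals $-4\,\delta\cdot C$. Thus $N\equiv-4\delta$.

\medskip

\noindent\textit{Step 2. Extension of sections.}
Choose an even integer $b>0$ such that $b\delta$ is Cartier, $c=2b/a$ is an integer, and $cH\sim-bK_{T/S}+\pi^*(b\delta)$. Let $j\colon S_\reg\to S$ be the inclusion. For $l\ge0$, set
$$\sM_l=j_*\big(\Sym^{b-2l}\sE\otimes\sO(b\delta+lN)\big),\qquad D_l=-(b-2l)K_{T/S}+\pi^*(b\delta+lN).$$
We claim that for $0\le l\le b/2$ there is an exact sequence on $S$
\begin{equation}\label{eq:sequence}
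0\to\sM_{l+1}\to\sM_l\to\pi_*\sO_T(D_l)\to0.
\end{equation}
Over $S_\reg$ this is Lemma \ref{lemma:conic_bundle}. Since $T\setminus T^\circ$ has codimension at least $2$, all three sheaves are the direct images under $j$ of their restrictions. \'Etale locally at a singular point, $S=U/G$ with $U$ smooth and $G$ a finite group acting freely in codimension $1$. The normalization of $T\times_SU$ is \'etale over $T$ in codimension $1$, so it satisfies the hypotheses of Lemma \ref{lemma:conic_bundle} over all of $U$. Hence the pull-back of the sequence on $S_\reg$ extends to an exact sequence of $G$-equivariant locally free sheaves on $U$. Taking invariants gives \eqref{eq:sequence}.

The Weil divisor $D_l$ is $\Q$-Cartier, and by Step 1
$$D_l\equiv\tfrac2a(b-2l)H-2l\,\pi^*\delta.$$
Let $l\ge1$. Then $-D_l$ is $f$-nef and $f$-big. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87} gives $R^if_*\sO_T(K_T-D_l)=0$ for $i>0$. Since the target of $f$ is a curve, $H^2(T,\sO_T(K_T-D_l))=0$. The sheaf $\sO_T(D_l)$ is Cohen--Macaulay, so Serre duality applies \cite[Corollary 5.25 and Theorem 5.71]{KM98}. We obtain
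$$H^1\big(S,\pi_*\sO_T(D_l)\big)\subset H^1\big(T,\sO_T(D_l)\big)=0.$$
As $\sM_{b/2+1}=0$, descending induction in \eqref{eq:sequence} shows that $H^1(S,\sM_1)=0$. Since $D_0\sim cH$, every section of $\sO_T(cH)$ extends to a section of $\sO_P(b\xi+b\delta)$.

\medskip

\noindent\textit{Step 3. The base locus is a section.}
Extend in this way two sections of $\sO_T(cH)$ without common zeros, and let $\Sigma\subset P$ be the common zero locus of the extensions $u$ and $v$. It meets every fiber of $P\to S_\reg$ and misses the conic in that fiber. So $\Sigma\to S_\reg$ is finite and surjective.

Let $C\subset S_\reg$ be a general very ample curve, and let $C'$ be the normalization of a curve in $\Sigma$ lying over $C$. Set $e=\deg\delta_{C'}>0$. The bundle $P_{C'}$ has a section $\sigma$ that maps into $\Sigma$, and is thus disjoint from $T_{C'}$. It corresponds to an exact sequence
$$0\to\sV'\to\sE_{C'}\to\sQ\to0$$
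with $\sQ$ invertible. From $(2\xi-N)\cdot\sigma=0$ and $\deg\sE_{C'}=-4e$, we get $\deg\sQ=\deg\sV'=-2e$.

Projection from $\sigma$ is a finite surjective morphism $T_{C'}\to\p_{C'}(\sV')$, and it pulls the tautological class back to $\xi$. By \eqref{eq:relative}, $\xi+\delta$ is nef on $T_{C'}$. So the twist of $\sV'$ by $\delta$ is nef of degree $0$, which means that $\sV'$ is semistable of slope $-e$.

The bundle $\Sym^b\sE_{C'}\otimes\sO(b\delta)$ has a filtration with graded pieces
$$\Sym^{b-i}\sV'\otimes\sQ^{\otimes i}\otimes\sO(b\delta),\qquad0\le i\le b,$$
which are semistable of slope $-ie$. Hence all its global sections lie in the subbundle $\Sym^b\sV'\otimes\sO(b\delta)$. In each plane over $C'$, the curves $u=0$ and $v=0$ are therefore unions of lines through $\sigma$. They have no common component, so they meet only at $\sigma$. It follows that $\Sigma$ has a single point over a general point of $S$. Its dominant component $\Sigma_0$ is finite and birational over $S_\reg$, so it is a section of $P$.

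\medskip

\noindent\textit{Step 4. Conclusion.}
Let $\sV\subset\sE$ be the rank $2$ subbundle of linear forms vanishing on $\Sigma_0$. Projection from $\Sigma_0$ is a finite morphism $\psi\colon T^\circ\to\p_{S_\reg}(\sV)$ of degree $2$. By Step 3, every global section of $\Sym^b\sE\otimes\sO(b\delta)$ lies in $\Sym^b\sV\otimes\sO(b\delta)$ at a general point, and hence everywhere. By Step 2, the linear system $|cH|$ is then pulled back by $\psi$. Thus $f=f'\circ\psi$ on $T^\circ$ for a morphism $f'\colon\p_{S_\reg}(\sV)\to\p^1$. The general fiber of $f'$ is connected, and $\p_{S_\reg}(\sV)\to S_\reg\times\p^1$ is finite of degree $a/2$. Lemma \ref{lemma:ruled} gives $a=2$.
\end{proof}

The next example shows that the assumption $\nu(\delta)\neq1$ is needed, and that both kinds of Del Pezzo factors appear in Theorem \ref{thm:gorenstein}.

\begin{exmp}\label{exmp:del_pezzo}
Let $d\in\{1,2\}$, and let $S$ be a Del Pezzo surface of degree $d$ whose only singular point has type $D_{8-d}$ (see \cite[Sections 8.7 and 8.8]{Dol12}). In the Picard lattice of the minimal resolution, the roots orthogonal to a conic class form a system of type $D_{8-d}$, and all such subsystems are conjugate under the Weyl group. So there is a conic class $F$ orthogonal to the $(-2)$-curves, and $F'=-\frac4dK_S-F$ is another one. Both are nef, and they define a finite morphism $S\to\p^1\times\p^1$ of degree $F\cdot F'=8/d$. Since $\rho(S)=2$, we have $\Nef(S)=\Pef(S)$. The smooth locus of $S$ contains a $\p^1$-bundle over $\mathbb{A}^1$ as an open set, so it is simply connected.
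\end{exmp}

\section{Finite morphisms onto $Y\times\p^1\times\cdots\times\p^1$}

We now deal with the case left out of Theorem \ref{thm:conic}, by splitting off Del Pezzo surfaces.

\begin{say}\label{say:notation}
Let $g=(p,f_1,\ldots,f_r)\colon X\to Y\times(\p^1)^r$ be a finite surjective morphism whose components are contractions, and let $H_i$ be a fiber of $f_i$. Let $\pi_i\colon X\to Z_i$ and $\pi_{ij}\colon X\to Z_{ij}$ be the Stein factorizations of the morphisms obtained from $g$ by omitting $f_i$, or $f_i$ and $f_j$. They are equidimensional. Their general fibers are a smooth curve $C_i\subset X_\reg$ and a normal surface $S_{ij}$. Set
$$a_i=H_i\cdot C_i,\qquad d_{ij}=(C_i\cdot C_j)_{S_{ij}}.$$
Thus $a_i$ is the degree of $(\pi_i,f_i)\colon X\to Z_i\times\p^1$. Let $R_i$ be the ramification divisor of this morphism. The curve $C_j$ maps with degree $d_{ij}$ onto a general fiber of $Z_i\to Z_{ij}$, so
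\begin{equation}\label{eq:degrees}
a_j=d_{ij}\cdot\deg\big(Z_i\to Z_{ij}\times\p^1\big).
\end{equation}

We say that $g$ is \emph{admissible} if $X$ is a Gorenstein canonical $\Q$-Fano variety and $K_X\in g^*\NS\big(Y\times(\p^1)^r\big)$. In that case $C_i\cong\p^1$, and for some $A\in\NS(Y)$ we have
\begin{equation}\label{eq:canonical}
-K_X\equiv p^*A+\sum\tfrac{2}{a_i}H_i.
\end{equation}
\end{say}

\begin{prop}\label{prop:splitting}
Suppose that $g$ is admissible and $\fg{X}=\{1\}$. Suppose also that, for each $i$,
$$R_i\sim_\Q p^*L_i+\textstyle\sum_jc_{ij}H_j,$$
where $c_{ij}\ge0$ and $L_i$ is a nef $\Q$-Cartier divisor with $\nu(L_i)\neq1$. Let $i$ be an index with $a_i\ge3$. Then there is $j\neq i$ such that the Stein factorization $X\to S$ of $(f_i,f_j)$ induces an isomorphism $X\cong Z_{ij}\times S$, and $S$ is a Del Pezzo surface of degree $1$ or $2$.
\end{prop}

\begin{proof}
We have $R_i\sim K_{X/Z_i}+2H_i$. Intersecting with $C_i$ and $C_j$ gives
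\begin{equation}\label{eq:symmetry}
c_{ii}=2-\tfrac{2}{a_i},\qquad c_{ij}a_j=2d_{ij}-2\quad(j\neq i).
\end{equation}
Hence $K_{X/Z_i}+\frac{2}{a_i}H_i\sim_\Q\pi_i^*\delta_i$, where $\delta_i$ is nef and
$$\nu(\delta_i)=\nu(L_i)+\#\{j\neq i\mid c_{ij}>0\}.$$
Theorem \ref{thm:conic} forces $\nu(\delta_i)=1$. So $L_i\equiv0$, and $c_{ij}>0$ for exactly one $j\neq i$. By \eqref{eq:symmetry} and \eqref{eq:degrees}, we have $c_{ji}>0$ and $a_j\ge d_{ij}\ge2$.

Suppose that $a_j=2$. By \eqref{eq:canonical} and \ref{say:fano}, $-K_X-H_j\sim\pi_j^*M$ for a Cartier divisor $M$ on $Z_j$ that is ample over $Z_{ij}$. Let $\bar C$ be a general fiber of $Z_j\to Z_{ij}$. Intersecting with $C_i$, we find $2=d_{ij}\,M\cdot\bar C$. Thus $d_{ij}=2$ and $M\cdot\bar C=1$. As $Z_j$ is Cohen--Macaulay, $Z_j\to Z_{ij}$ is flat over the smooth locus of $Z_{ij}$. The fibers there are Cohen--Macaulay curves of $M$-degree $1$ and arithmetic genus $0$, so they are isomorphic to $\p^1$. By \ref{say:quasi_etale}(1) and Lemma \ref{lemma:ruled}, $Z_j\to Z_{ij}\times\p^1$ has degree $1$. Then \eqref{eq:degrees} gives $a_i=d_{ij}=2$, a contradiction.

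Therefore $a_j\ge3$, and the first paragraph applies to $j$ as well. Both $R_i$ and $R_j$ are numerically equivalent to combinations of $H_i$ and $H_j$, so they miss a general fiber of $X\to S$.

Let $D$ be a component of the ramification divisor of $X\to Z_{ij}\times S$ that dominates $Z_{ij}$. It meets $S_{ij}$ along a curve, so it dominates $Z_i$ or $Z_j$, say $Z_i$. The composite
$$X\to Z_i\times\p^1\to Z_{ij}\times\p^1\times\p^1$$
is ramified along $D$, and the second arrow is \'etale over the generic point of $Z_i$. Hence $D\subset R_i$, and $D$ does not dominate $S$. By Lemma \ref{lemma:goursat}, $X\cong Z_{ij}\times S$.

On the Del Pezzo surface $S\cong S_{ij}$ we have $H_i\cdot H_j=a_i=a_j$. By \eqref{eq:canonical}, $K_S^2=8/a_i<3$.
\end{proof}

\begin{lemma}\label{lemma:galois}
Suppose that $g$ is admissible and that $a_i\le2$ for all $i$. Let $\Gamma$ be the group given by Lemma \ref{lemma:involutions}(1) for the $r$ projections $Y\times(\p^1)^r\to Y\times(\p^1)^{r-1}$. Then $g$ is Galois with group $\Gamma$, and its branch divisor has degree $2a_i-2$ on the $i$-th factor $\p^1$.
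\end{lemma}

\begin{proof}
The branch divisor of $X/\Gamma\to Y\times(\p^1)^r$ has degree $0$ on each factor $\p^1$, so it does not dominate $Y$. A general fiber of $X/\Gamma\to Y$ is therefore a connected quasi-\'etale cover of $(\p^1)^r$. Hence $X/\Gamma=Y\times(\p^1)^r$. The last assertion is the Hurwitz formula for $C_i\to\p^1$.
\end{proof}

\section{Gorenstein covers of $\p^1\times\cdots\times\p^1$}

We keep the notation of \ref{say:notation}, and take $Y$ to be a point. In this case we need no assumption on the divisors $R_i$.

\begin{lemma}\label{lemma:threefold}
Let $g\colon X\to(\p^1)^3$ be admissible. Then either at most one of $d_{12}$, $d_{13}$, $d_{23}$ exceeds $1$, or all three equal $2$ and each $Z_i\to(\p^1)^2$ is an isomorphism.
\end{lemma}

\begin{proof}
Set $N=\deg(g)$ and $e_i=\deg\big(Z_i\to(\p^1)^2\big)$. Then $N=a_ie_i=d_{ij}e_ie_j$ by \eqref{eq:degrees}, and $-K_X\equiv\frac2N\sum e_iH_i$. Since $X$ has rational singularities, the Riemann--Roch formula on a resolution gives, for any Cartier divisor $D$,
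$$\chi\big(X,\sO_X(D)\big)=\tfrac16D^3-\tfrac14K_X\cdot D^2+\lambda(D)+1,$$
where $\lambda$ is a linear form on $\NS(X)$. By Kawamata--Viehweg vanishing, $\chi(X,\sO_X(H_i))=2$, so $\lambda(H_i)=1$. Now take $D=K_X$, for which $\chi=-1$ and $-K_X^3=48e_1e_2e_3/N^2$. We obtain
$$e_1+e_2+e_3=N+\frac{2e_1e_2e_3}{N}=d_{12}e_1e_2+\frac{2e_3}{d_{12}}.$$

We may assume that $e_1\ge e_2\ge e_3$. The left side is at most $3e_1$, so $d_{12}\le2$. If $d_{12}=2$, then $e_1+e_2=2e_1e_2$. Hence all the $e_i$ equal $1$ and all the $d_{ij}$ equal $2$. If $d_{12}=1$, then $(e_1-1)(e_2-1)+(e_3-1)=0$. Hence $e_2=e_3=1$ and $d_{13}=d_{12}=1$.
\end{proof}

\begin{lemma}\label{lemma:blocks}
Let $g\colon X\to(\p^1)^n$ be as in \ref{say:notation}, not necessarily admissible, with $\fg{X}=\{1\}$. Let $J_1,\ldots,J_m$ be a partition of $\{1,\ldots,n\}$ such that $d_{ij}=1$ whenever $i$ and $j$ lie in different parts. Then $X\cong V_1\times\cdots\times V_m$, where $X\to V_l$ is the Stein factorization of $X\to(\p^1)^{J_l}$.
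\end{lemma}

\begin{proof}
By induction we may assume that $m=2$. Suppose that a component $D$ of the ramification divisor of $g$ dominates $V_1$ and $V_2$. Then $g(D)$ has positive degree on some factor $i\in J_1$ and on some factor $j\in J_2$. It follows that $S_{ij}\to\p^1\times\p^1$ is ramified along a curve in $D$ that dominates both factors. This is impossible: since $d_{ij}=1$, that morphism is the product of two finite morphisms of smooth curves. We conclude by Lemma \ref{lemma:goursat}.
\end{proof}

\begin{prop}\label{prop:product_of_lines}
Let $g\colon X\to(\p^1)^n$ be admissible, with $\fg{X}=\{1\}$. Then $X$ is a product of varieties of the two kinds listed in Theorem \ref{thm:gorenstein}(1).
\end{prop}

\begin{proof}
Given distinct indices $i,j,l$, let $V$ be a connected component of a general fiber of the projection from $X$ to the other $n-3$ factors. The Stein factorizations of $f_i$, $f_j$ and $f_l$ on $V$ define an admissible morphism $V\to(\p^1)^3$ with the same numbers $d_{ij}$, $d_{il}$, $d_{jl}$. By Lemma \ref{lemma:threefold}, the condition ``$i=j$ or $d_{ij}>1$'' is an equivalence relation. By Lemma \ref{lemma:blocks}, we may assume that it has a single class.

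If $n=1$, then $X\cong\p^1$, which is a double cover of $\p^1$ branched at two points. If $n=2$, then $K_X^2=8/\deg(g)$ with $\deg(g)\ge2$. So either $K_X^2\le2$, or $\deg(g)=a_1=a_2=2$.

Suppose that $n\ge3$. By Lemma \ref{lemma:threefold}, all the $d_{ij}$ equal $2$, and each surface $\pi_i(V)$ is isomorphic to $\p^1\times\p^1$. The latter means that all the numbers $d_{jl}$ attached to $Z_i\to(\p^1)^{n-1}$ equal $1$. By \ref{say:quasi_etale}(1) and Lemma \ref{lemma:blocks}, this morphism is an isomorphism for each $i$. Then \eqref{eq:degrees} gives $\deg(g)=a_j=2$ for all $j$.

In the cases where $\deg(g)=a_j=2$ for all $j$, the Hurwitz formula shows that the branch divisor has type $(2,\ldots,2)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:equality} and \ref{thm:gorenstein}}

We begin with the Gorenstein case, since the locally factorial case makes use of it.

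\begin{proof}[Proof of Theorem \ref{thm:gorenstein}]
(1) Set $n=\dim X$. On $X$, and on the target of any of its contractions, every big Cartier divisor is ample. So none of these varieties has a non-trivial birational contraction, and the dimension of the target drops at each step of a chain of faces of $\bNE(X)$. As $\rho(X)=n$, each extremal ray of $\Nef(X)$ defines a contraction onto $\p^1$ (compare \cite[Lemma 4.9]{Dru16}). Choose $n$ of them whose fibers form a basis of $\NS(X)$. They define a finite morphism $X\to(\p^1)^n$. Their Stein factorizations on $\tilde X$ define an admissible morphism, and Proposition \ref{prop:product_of_lines} applies.

(2) Let $g\colon X\to Y\times(\p^1)^r$ be given by Corollary \ref{cor:base}. The Stein factorizations of the components of $g\circ\gamma$ define an admissible morphism $\tilde g\colon\tilde X\to Y'\times(\p^1)^r$, with $Y'$ finite over $Y$.

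The divisors $R_i$ attached to $\tilde g$ are invariant under the Galois group of $\gamma$. Hence they are pull-backs of effective divisors on $X$, and these are $\Q$-Cartier and nef. A nef $\Q$-Cartier divisor on $Y$ is semiample, so it cannot have numerical dimension $1$. By the description of $\Nef(X)$ in Corollary \ref{cor:base}, $\tilde g$ satisfies the hypotheses of Proposition \ref{prop:splitting}.

If $a_i\ge3$ for some $i$, then $\tilde X\cong Z_{ij}\times S$ with $S$ a Del Pezzo surface of degree $1$ or $2$. Restricting to a general fiber over $S$, we see that $Z_{ij}\to Y'\times(\p^1)^{r-2}$ satisfies the same hypotheses. We repeat this until all the $a_i$ are at most $2$, and then apply Lemma \ref{lemma:galois}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\Nef(X)=\Pef(X)$. Let $g\colon X\to W=Y\times(\p^1)^r$ and $\tilde g$ be as in the preceding proof. By Lemma \ref{lemma:targets}, $Y$ satisfies (1), and the Stein factorization of each $(f_i,f_j)$ has target $\p^1\times\p^1$. So $(f_i,f_j)$ is itself a contraction. By the same lemma, $f_i$ and $(f_i,f_j)$ are smooth in codimension $1$. By \ref{say:quasi_etale}(2), their composites with $\gamma$ are still contractions. As $\p^1\times\p^1$ has degree $8$, Proposition \ref{prop:splitting} shows that all the numbers $a_i$ of $\tilde g$ are at most $2$. The same then holds for $g$.

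By Lemma \ref{lemma:galois}, $g$ is Galois with group $\Gamma$. No component of its branch divisor is pulled back from $Y$, because $p^*D$ is reduced for each prime divisor $D$. Hence Lemma \ref{lemma:involutions}(2) applies. The branch divisors it provides are
$$B_j\in\Big|2L_j+2\sum_{i\in I_j}H_i\Big|,$$
where $L_j$ is a Cartier divisor on $Y$, the $I_j$ are non-empty and pairwise disjoint, and $H_i$ now denotes a fiber of the $i$-th projection of $W$. The $j$-th double cover is thus pulled back from a double cover $X_j$ of $Y\times(\p^1)^{I_j}$. Each index outside $\bigcup I_j$ contributes a further factor $Y\times\p^1$, which we regard as a double cover of $Y\times\p^1$ of type $(0;2)$. Then $X$ is the fiber product over $Y$ of all these factors.

The divisor $L_j$ is nef, since $|2L_j|\neq\emptyset$. The Hurwitz formula shows that $-K_Y-\sum L_j$ is ample. If $L_j\equiv0$ and $I_j=\{i,i'\}$, then $(f_i,f_{i'})$ would factor through a double cover of $\p^1\times\p^1$, which is impossible for a contraction. This proves (2).

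Conversely, let $X\cong X_1\times_Y\cdots\times_YX_m$ be as in the statement, and set $W=Y\times(\p^1)^{\sum n_j}$. Identify each factor of type $(0;2)$ with $Y\times\p^1$. Then $X$ is a Galois cover of $W$ whose intermediate double covers are branched along sums of the remaining divisors $B_j$. For each of these, either $n_j\ge3$ or $\nu(L_j)\ge2$. In the second case the contraction defined by $L_j$ maps no divisor to a point, by Lemma \ref{lemma:targets}. So in both cases the fibers of the contraction defined by $B_j$ have codimension at least $3$, and the same is true for sums of the $B_j$.

We have $\Nef(W)=\Pef(W)$ by \cite[Lemma 4.1]{Dru16}. Lemma \ref{lemma:picard} gives $\Nef(X)=\Pef(X)$ and $\rho(X)=\rho(W)$. Thus $\dim X-\rho(X)=\dim Y-\rho(Y)$. Finally, Theorem \ref{thm:decomposition} gives $3\rho(Y)\le2\dim Y$, that is, $\dim Y\le3(\dim Y-\rho(Y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
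The inequality was just proved. A fiber product as in the statement has dimension $3k$ and Picard number at least $2k$, so it gives equality.

Suppose that equality holds, and let $g\colon Y\to W=W_1\times\cdots\times W_k$ be the finite morphism of Theorem \ref{thm:decomposition}. By \eqref{eq:two_thirds}, $\dim W_\alpha=3$ and $\rho(W_\alpha)=2$. By Lemma \ref{lemma:targets}, $W_\alpha$ is locally factorial, canonical and $\Q$-Fano. Its two elementary contractions are of fiber type and their targets are not curves, so they are surfaces. Resolutions of the $W_\alpha$ have irregularity zero. Hence $\Cl(W)=\bigoplus\Cl(W_\alpha)$, and $W$ is locally factorial. We obtain $2k$ elementary contractions $w_i$ of $W$, whose general fibers $\ell_i\cong\p^1$ span the dual of $\NS(W)$.

\medskip

\noindent\textit{Step 1. The components of $g^{-1}(\ell_i)$ have degree at most $2$ over $\ell_i$.}
Say that $w_i$ is induced by $W_1\to T$. Set $W'=W_2\times\cdots\times W_k$, and let $Y\to Z$ be the Stein factorization of $Y\to T\times W'$. Over a general point $t\in T$ we get contractions $\pi\colon Y_t\to Z_t$ and $f\colon Y_t\to(W_1)_t\cong\p^1$. The variety $Y_t$ is Gorenstein, canonical and $\Q$-Fano, and $(\pi,f)$ is finite and surjective. Its degree $a$ is the one we have to bound.

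The divisor $K_{Y/Z}$ is Cartier by Lemma \ref{lemma:targets}, and $\NS(Y)=g^*\NS(W)$. Hence, if $H$ is a general fiber of $f$, then $K_{Y_t/Z_t}+\frac2aH$ is $\Q$-linearly equivalent to the pull-back of a $\Q$-divisor $\delta$ on $W'$. On $H$, this is the class of the ramification divisor of $H\to Z_t$. As $H\to W'$ is finite and surjective, $\delta$ is pseudo-effective, hence nef. Since $W'$ has no morphism onto $\p^1$, we have $\nu(\delta)\neq1$.

By Lemma \ref{lemma:targets}, the equidimensional contractions $Y\to Z$ and $Y\to W_1$ are smooth in codimension $1$. So are $\pi$ and $f$, because $t$ is general. Now pass to the maximal quasi-\'etale cover of $Y_t$. By \ref{say:quasi_etale}(2), $Z_t$ is replaced by a quasi-\'etale cover and the target of $f$ is unchanged. A general fiber of $\pi$ is a $\p^1$ in the smooth locus, so it lifts isomorphically and $a$ is unchanged. Theorem \ref{thm:conic} gives $a\le2$.

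\medskip

\noindent\textit{Step 2. We have $\fg{W}=\{1\}$.}
It is enough to treat $W_1$. The surface $T$ is a locally factorial Del Pezzo surface. Comparing degrees, we see that the Galois group of its maximal quasi-\'etale cover has order at most $9$, so it is solvable. If it were non-trivial, $T$ would have a non-trivial cyclic quasi-\'etale cover, and $\Cl(T)=\Pic(T)$ would have torsion. This contradicts \ref{say:fano}, so $\fg{T}=\{1\}$. By \ref{say:quasi_etale}(2), $\tilde W_1\to T$ then has connected fibers. Its general fiber is \'etale over $\p^1$, whence $\tilde W_1=W_1$.

\medskip

\noindent\textit{Step 3. Conclusion.}
By Step 1, Lemma \ref{lemma:involutions}(1) applies to $g$. Every non-zero effective divisor on $W$ meets some $\ell_i$, so $Y/\Gamma\to W$ is quasi-\'etale. By Step 2 it is an isomorphism. Lemma \ref{lemma:involutions}(2) now shows that $Y$ is a fiber product of double covers of $W$.

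In particular $g$ is flat, so it maps $Y_\reg$ into $W_\reg$. If $Y$ is smooth in codimension $2$, then each $W_\alpha$ has isolated singularities. The locally factorial canonical $\Q$-Fano threefolds with isolated singularities, $\rho=2$ and $\Nef=\Pef$ are classified in \cite[Theorem 1.2]{Ou18} (see \cite{MM81} for the smooth case). Those without a morphism onto $\p^1$ are of the four types in the statement.
\end{proof}

We end with two examples which show that the hypotheses of Theorem \ref{thm:gorenstein} are needed.

\begin{exmp}\label{exmp:terminal}
Let $b_1,b_2,b_3$ be general forms of type $(1,1,1)$ on $(\p^1)^3$, and let $X$ be the normalization of $(\p^1)^3$ in the extension generated by $\sqrt{b_1/b_3}$ and $\sqrt{b_2/b_3}$. Its singularities are six points of type $\frac12(1,1,1)$, so $X$ is terminal and $\Q$-factorial. It is $\Q$-Fano since $-K_X\equiv\frac12(H_1+H_2+H_3)$. By Lemma \ref{lemma:picard}, $\rho(X)=3$ and $\Nef(X)=\Pef(X)$.

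A projection $X\to\p^1$ is smooth in codimension $1$, and its general fiber is a smooth Del Pezzo surface contained in $X_\reg$. By \ref{say:quasi_etale}(2), $\tilde X=X$. As $X$ is not Gorenstein, it is not a product as in Theorem \ref{thm:gorenstein}(1).
\end{exmp}

\begin{exmp}\label{exmp:toric}
Let $X$ be the toric fourfold defined by the lattice polytope
$$P=\big\{(y_0,y_1,y_2,y_3)\in\R_{\ge0}\times[0,2]^3\ \big|\ 2y_0+y_1+y_2+y_3\le6\big\}.$$
The point $(1,1,1,1)$ has lattice distance $1$ from each of the eight facets, so $X$ is Gorenstein, canonical and $\Q$-Fano. The only vertex that is not simple is $(0,2,2,2)$, and it lies on five facets. Thus $X$ is not $\Q$-factorial, and $\rho(X)=3$. The primitive normal vectors of the facets generate the lattice, so $\tilde X=X$.

We have $P=P_1+P_2+P_3$, where $P_i$ is the triangle with vertices $0$, $e_0$ and $2e_i$. These triangles give a basis of $\NS(X)$ consisting of nef classes, and no sum of two of them is big. So they span both $\Nef(X)$ and $\Pef(X)$. Each of them defines a contraction onto the quadric cone $\p(1,1,2)$. Hence $X$ has no morphism onto $\p^1$ and no Del Pezzo factor of degree at most $2$, while $\dim X=4>3(\dim X-\rho(X))$. Theorems \ref{thm:gorenstein}(2) and \ref{thm:decomposition} therefore fail without $\Q$-factoriality.
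\end{exmp}

\end{document}
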